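\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\li}{li}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\MI}{\mathcal{I}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Malliavin-type remainders in the rational integers]{Optimal Malliavin-type remainders in the rational integers and for almost all $x$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
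Broucke, Debruyne, and Vindas found the optimal remainder for Beurling integers under a prime number theorem with error $O(x\exp(-c\log^{\alpha}x))$, by constructing real generalized primes for which it is attained along a lacunary sequence. We show that it is attained for almost all $x$, by a system of rational integers. If $\alpha<1$ or $c\le5/12$, it suffices to delete some rational primes and to double others. For systems of rational primes with multiplicities at most $m$ we prove a stronger upper bound, governed by the constant $(m/\pi)\sin(\pi/m)$, which in this range is sharp up to a power of $\log x$. Given a zero-free half-plane $\Re s>\Theta$ for the Riemann zeta function, we find the exact maximal order when $\alpha<1$ or $c<1-\Theta$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the error term in the density law for Beurling generalized integers, and in particular the question whether its extremal behavior already occurs among the ordinary integers. A Beurling system \cite{Beurling,DZ} is given by an unbounded non-decreasing sequence of real numbers greater than $1$, called its primes. The functions $\pi(x)$ and $N(x)$ count the primes and their products up to $x$, with multiplicities, and $\Pi(x)=\sum_{\nu\ge1}\pi(x^{1/\nu})/\nu$. A subscript $\PP$ refers to the rational primes, $\log_k$ is the $k$-fold iterated logarithm, and $\Li(x)=\int_1^x(1-y^{-1})\,dy/\log y$.

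We fix $0<\alpha\le1$ and $c>0$, with $c\le 1$ if $\alpha=1$, and consider the hypothesis
\begin{equation}\label{PNT}
\Pi(x)=\Pi_0(x)+O(R(x)+\log_2x),\qquad R(x)=x\exp(-c\log^\alpha x),
\end{equation}
where $\Pi_0$ is $\Li$ or $\Pi_\PP$. The term $\log_2x$ matters only when $\alpha=c=1$.

Malliavin \cite{Malliavin} showed that a remainder of this type for the primes yields one of the same type for $N(x)-\rho x$, where $\rho>0$ is the density. Diamond \cite{Diamond} obtained it with the exponent $\alpha/(\alpha+1)$; see also \cite{HL}. The question of optimality goes back to Bateman and Diamond \cite{BD}. After the case $\alpha=1$ had been treated in \cite{BDV1,BV}, Broucke, Debruyne, and Vindas settled it as follows.

\begin{theorem}[\cite{BDV2}]\label{th:old}
If $\Pi(x)=\Li(x)+O(R(x))$, then, for some $\rho>0$ and some real $b_0$,
\[
N(x)-\rho x\ll x\exp\Bigl\{-(c(\alpha+1))^{\frac1{\alpha+1}}(\log x\log_2x)^{\frac\alpha{\alpha+1}}\Bigl(1+b_0\frac{\log_3x}{\log_2x}\Bigr)\Bigr\}.
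\]
For some system satisfying \eqref{PNT} with $\Pi_0=\Li$, the left side is $\Omega_\pm$ of the right side whenever $b_0>\alpha/(\alpha+1)$.
\end{theorem}

The primes in all these examples are random real numbers approximating a continuous measure, and the oscillation is exhibited only along a rapidly increasing sequence. Two questions therefore remain.

\begin{problem}
Can Theorem \ref{th:old} be improved for systems made of rational integers, or of rational primes? Can it be improved after discarding a thin set of values of $x$?
\end{problem}

As regards the exponent and the leading constant, we answer both in the negative with a single example. Put
\[
\Phi_C(x)=x\exp\Bigl\{-(c(\alpha+1))^{\frac1{\alpha+1}}\bigl(\log x\,(\log_2x+\log_3x+C)\bigr)^{\frac\alpha{\alpha+1}}\Bigr\}.
\]
We say \emph{almost all $x$} for all large $x$ outside a set $\mathcal X$ with $\int_{\mathcal X}dx/x<\infty$; such a set has natural density zero. An \emph{$m$-system} is a Beurling system consisting of rational primes, each taken at most $m$ times. For a $2$-system, $N$ is the summatory function of an ordinary multiplicative function lying between $0$ and the divisor function.

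\begin{theorem}\label{th:ae}
There is a Beurling system whose primes are rational integers, which satisfies \eqref{PNT} with $\Pi_0=\Li$, and for which, with some $C>0$,
\[
\Phi_C(x)\le|N(x)-\rho x|\le\Phi_{-C}(x)\quad\text{for almost all }x.
\]
For every large $x$, the function $N(y)-\rho y$ takes a value above $\Phi_C(x)$ and a value below $-\Phi_C(x)$ in the interval $|y-x|\le x\exp(-\log^{\alpha/10}x)$. If $\alpha<1$ or $c\le5/12$, the system can be taken to be a $2$-system.
\end{theorem}

This contains the oscillation statement of Theorem \ref{th:old} in its whole range. Beyond the leading terms, bounded multiplicities do lead to a better remainder, which we determine. For $\kappa>0$ let
\begin{gather*}
I(\xi)=\int_0^1\frac{e^{\xi r}-1}{r}\,dr,\qquad J_\kappa(u)=\max_{\xi\ge0}\,(u\xi-\kappa I(\xi)),\\
W_\kappa(L)=\min_{v>0}\,\bigl(cv^\alpha+J_\kappa(L/v)\bigr).
\end{gather*}
The function $J_\kappa$ is familiar from the convolution powers of Dickman's function \cite{Hensley}. We shall see that
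\begin{equation}\label{expansion}
xe^{-W_\kappa(\log x)}=\Phi_{C(\kappa)+o(1)}(x),\qquad
C(\kappa)=\frac{\log(c(\alpha+1))}\alpha+\frac{\alpha+1}\alpha\log\frac{\alpha}{e\kappa(\alpha+1)}.
\end{equation}

\begin{theorem}\label{th:sharp}
Let $m\ge2$ be an integer, let $\kappa_m=\frac m\pi\sin\frac\pi m$, and let $\Pi_0$ be $\Li$ or $\Pi_\PP$.
\begin{enumerate}
\item[(i)] For every $m$-system satisfying \eqref{PNT} there are $\rho,C>0$ such that
\[
N(x)=\rho x+O\bigl(xe^{-W_{\kappa_m}(\log x)}\log^Cx\bigr).
\]
\end{enumerate}
Suppose now that $(\alpha,c)\ne(1,1)$, and that $c\le5/12$ if $\alpha=1$ and $\Pi_0=\Li$.
\begin{enumerate}
\item[(ii)] For some $m$-system satisfying \eqref{PNT} and some $C>0$,
\[
N(x)=\rho x+\Omega_\pm\bigl(xe^{-W_{\kappa_m}(\log x)}\log^{-C}x\bigr).
\]
\item[(iii)] For some $m$-system satisfying \eqref{PNT}, $|N(x)-\rho x|=\Phi_{C(\kappa_m)+o(1)}(x)$ for almost all $x$.
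\end{enumerate}
\end{theorem}

At the endpoint $\alpha=c=1$ it is enough to change $\pi_\PP(x)$ by at most one unit.

\begin{theorem}\label{th:pairs}
In each of the pairs $\{2,3\},\{5,7\},\{11,13\},\dots$ of consecutive primes one can delete one prime and double the other so that, for almost all $x$,
\[
|N(x)-\rho x|=x\exp\Bigl(-\sqrt{2\log x\,(\log_2x+\log_3x+O(1))}\Bigr).
\]
\end{theorem}

These results are unconditional. The power of $\log x$ in Theorem \ref{th:sharp} depends on the distribution of $p^{it}$ for small primes $p$, and a zero-free half-plane for Riemann's function $\zeta$ allows us to find it.

\begin{theorem}\label{th:exact}
Assume that $\zeta(s)\ne0$ for $\Re s>\Theta$, where $1/2\le\Theta<1$, and that $\alpha<1$ or $c<1-\Theta$. Let $m\ge2$, $\nu=(\kappa_m+\frac12)/(\alpha+1)$, and
\[
\mathcal M(x)=xe^{-W_{\kappa_m}(\log x)}(\log x)^{\nu-\frac12}(\log_2x)^{\nu+1-\kappa_m}.
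\]
Then $N(x)=\rho x+O(\mathcal M(x))$ for every $m$-system satisfying \eqref{PNT}, and $N(x)=\rho x+\Omega_\pm(\mathcal M(x))$ for one of them.
\end{theorem}

The hypothesis on $\zeta$, with $\Theta=7/8$, is part of the main theorem of \cite{OpenAI}; see also \cite{Liu}. As these are very recent preprints, we keep it explicit. It is used only in Section \ref{sec:exact}.

Section \ref{sec:setting} fixes the setting. In Section \ref{sec:contour} we show that only a few short pieces of the Perron contour matter. This gives the upper bound. It also shows that the error term is locally a short exponential sum, so that one large value forces large values almost everywhere nearby. Section \ref{sec:saddle} produces a large value from a resonance between the multiplicities and a character $n^{i\tau}$, and Section \ref{sec:examples} creates such resonances at all scales.

We borrow from \cite{BDV2} the truncation of the zeta function and the use of a saddle point near $1+i\tau$. Lemma \ref{lem:reference} adapts the random selection of \cite{BV}, which refines that of \cite{DMV}. Lemma \ref{lem:large} is an instance of the Hal\'asz--Montgomery method. Majorizing a prime sum by a periodic function of $t\log p$ is a known device in the theory of multiplicative functions \cite{HT}, where the constant $\kappa_2=2/\pi$ also occurs \cite{GS}. For multiplicative functions whose prime sums have remainder $x/\log^Ax$, the corresponding problem is studied in \cite{GK,BT}.

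We leave two points open. When $\alpha=c=1$ we do not determine the optimal constant $C$ in $\Phi_C$. Also, for $\alpha=1$ and $\Pi_0=\Li$ our $m$-systems require $c\le5/12$. Some information on primes in short intervals is unavoidable here, since the existence of an $m$-system satisfying \eqref{PNT} with $c<1$ implies that the gaps between primes up to $x$ are $O(x^{1-c}\log x)$.

\section{The setting and the truncated zeta function}\label{sec:setting}

Throughout, $L$ is a large parameter playing the role of $\log x$, and
\[
\omega(v)=cv^\alpha,\qquad V=(L\log L)^{\frac1{\alpha+1}},\qquad U=\frac LV=\frac{V^\alpha}{\log L},\qquad s=1-\eta+it.
\]
The letter $A$ denotes an arbitrary positive constant, and $c_1,c_2,\dots$ are suitable positive constants. Implied constants may depend on the system and on all fixed parameters, but not on $L$.

\subsection{The function $W_\kappa$}
As $\xi\to\infty$, each of $I(\xi),I'(\xi),I''(\xi)$ is asymptotic to $e^\xi/\xi$. For large $u$ the maximum defining $J_\kappa(u)$ is attained at the root $\xi_\kappa(u)$ of $\kappa I'(\xi)=u$. Hence $J_\kappa'=\xi_\kappa$, $J_\kappa''(u)\sim1/u$, $\kappa I(\xi_\kappa(u))\sim u$, and
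\[
e^{\xi_\kappa(u)}\sim\kappa^{-1}u\log u,\qquad J_\kappa(u)=u\bigl(\log(u\log u)-\log(e\kappa)+o(1)\bigr).
\]
In particular $e^{\xi_\kappa(L/v)}\asymp V^\alpha$ when $v\asymp V$.

The function $\omega(v)+J_\kappa(L/v)$ is convex in $\log v$. It is minimal at the point $v_\kappa=v_\kappa(L)$ where $\alpha\omega(v)=u\xi_\kappa(u)$, $u=L/v$. Thus $v_\kappa\sim(c(\alpha+1))^{-1/(\alpha+1)}V$, every large number is of the form $v_\kappa(L)$, and $W_\kappa'(L)=\xi_\kappa(u)/v_\kappa=o(1)$. Differentiating twice with respect to $\log v$ gives
\begin{equation}\label{quadratic}
\omega(v)+J_\kappa(L/v)-W_\kappa(L)\asymp V^\alpha\log^2(v/v_\kappa)\qquad(v\asymp V).
\end{equation}
For $v\sim v_\kappa$ we have $J_\kappa(L/v)=\frac\alpha{\alpha+1}\frac Lv(\log L+\log_2L+C(\kappa)+o(1))$. Since the minimum of $cv^\alpha+\frac\alpha{\alpha+1}M/v$ is $(c(\alpha+1))^{1/(\alpha+1)}M^{\alpha/(\alpha+1)}$, we obtain \eqref{expansion}. It follows that
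\begin{equation}\label{gap}
W_\kappa(L)\asymp V^\alpha,\qquad W_{\kappa'}(L)-W_\kappa(L)\asymp U\quad\text{for fixed }\kappa'<\kappa.
\end{equation}

\subsection{Reference sequences}
Our systems are obtained by attaching multiplicities to the terms of a sequence $\MB$ of integers such that
\begin{equation}\label{equi}
\sum_{b\le z}b^{-it}=\int_2^z\frac{y^{-it}}{\log y}\,dy+O\Bigl(\frac z{\log^Az}\Bigr)\qquad\bigl(|t|\le\exp(\log^{5/4}z)\bigr).
\end{equation}
Here and below $b$ runs through the terms of $\MB$, repeated terms being regarded as distinct.

By the Vinogradov--Korobov estimates \cite[Chapters 3 and 6]{Titchmarsh}, $\zeta$ has no zeros for $\eta\le(\log|t|)^{-3/4}$ and large $|t|$, and there $\zeta'/\zeta\ll\log|t|$ and $\log\zeta\ll\log_2|t|$. Perron's formula for $\zeta'/\zeta$ and partial summation give \eqref{equi} for $\MB=\PP$. Applied to $\zeta$, they show that $\sum_{2\le n\le z}n^{-it}/\log n$ also equals the right side of \eqref{equi}.

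As in \cite{BV,BDV2}, let
\[
\li(x)=\sum_{\nu\ge1}\frac{\mu(\nu)}\nu\Li(x^{1/\nu})=\sum_{n\ge1}\frac{\log^nx}{n!\,n\,\zeta(n+1)}.
\]
Then $\sum_\nu\li(x^{1/\nu})/\nu=\Li(x)$, $0<\li'<1$, and $\li'(x)=1/\log x+O(x^{-1/2})$ for $x\ge2$.

\begin{lemma}\label{lem:reference}
There are integers $2\le b_1\le b_2\le\cdots$ with $b_{j+2}>b_j$ which satisfy \eqref{equi} and $\#\{j:b_j\le z\}=\li(z)+O(1)$.
\end{lemma}

\begin{proof}
Let $b_j=\lceil\li^{-1}(j-\theta_j)\rceil$, with $\theta_j$ independent and uniform in $(0,1)$. Only \eqref{equi} needs proof. An integer $n\ge2$ occurs on average $\li(n)-\li(n-1)$ times, so the expectation of $\sum_{b_j\le z}b_j^{-it}$ is $\sum_{2\le n\le z}n^{-it}/\log n+O(\sqrt z)$. By Hoeffding's inequality, the sum deviates from its expectation by more than $z^{2/3}$ with probability $O(\exp(-c_1z^{1/3}))$. This is summable over integers $z$ and over $t\in z^{-1}\mathbb Z$ in the range of \eqref{equi}. Since the sum and its expectation have $t$-derivatives $O(z)$, the Borel--Cantelli lemma completes the proof.
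\end{proof}

We treat three settings simultaneously:
\begin{enumerate}
\item[(A)] $\MB=\PP$, $\Pi_0=\Pi_\PP$, $Z(s)=\zeta(s)$;
\item[(B)] $\MB=\PP$, $\Pi_0=\Li$, $Z(s)=s/(s-1)$;
\item[(C)] $\MB$ as in Lemma \ref{lem:reference}, $\Pi_0=\Li$, $Z(s)=s/(s-1)$.
\end{enumerate}
In each case $Z(s)=\exp\int_1^\infty y^{-s}d\Pi_0(y)$ for $\Re s>1$. Until the end of Section \ref{sec:saddle} we consider any system satisfying \eqref{PNT} whose primes are the $b\in\MB$, taken with multiplicities $g(b)\in\{0,\dots,m\}$. We put
\[
\rho=\exp\int_1^\infty y^{-1}\,d(\Pi-\Pi_0)(y),\qquad E(y)=e^{-y}N(e^y)-\rho .
\]

\subsection{Truncation}
Write $W=W_{\kappa_m}(L)$, and call a quantity \emph{negligible} if it is $O(e^{-2W})$. Let $K$ be a large constant, and set
\[
\eta_0=K\frac{\log L}V,\qquad v_0=V^{9/10},\qquad T_0=\lceil\exp(V^{\alpha/2})\rceil,\qquad v_1=\omega^{-1}(8W).
\]
We choose $K$ so large that $\eta_0L\ge3W$, $V/K\le v_\kappa/2$, and $J_\kappa(KU)\ge3W$ for each fixed $\kappa$ and all large $L$.

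Suppose that $v_0\ll v'\le v\ll V$, $|\eta|\le\eta_0$, and $\log(2+|t|)\ll V$. Then $e^{\eta v}\le L^{O(1)}$, and partial summation in \eqref{equi} and \eqref{PNT} gives
\begin{equation}\label{sumint}
\sum_{v'<\log b\le v}b^{-s}=\int_{v'}^ve^{(1-s)r}\frac{dr}r+O(L^{-A}),\qquad
\sum_{v'<\log b\le v}\frac{g(b)-1}{b^{1-\eta}}\ll L^{-A}.
\end{equation}
If $|t|\ge T_0$, the integral is itself $O(L^{-A})$.

Replace $d\Pi$ by $d\Pi_0$ beyond $e^{2L}$. The resulting system has a non-decreasing counting function $N_L$, equal to $N$ up to $e^{2L}$, and its zeta function is
\[
\zeta_L(s)=Z(s)\exp\int_1^{e^{2L}}y^{-s}\,d(\Pi-\Pi_0)(y).
\]
Its only singularity is a simple pole at $1$, whose residue differs negligibly from $\rho$. Let
\[
F_v(s)=\sum_{v_0<\log b\le v}g(b)b^{-s}.
\]

\begin{lemma}\label{lem:trunc}
Let $-1/L\le\eta\le\eta_0$ and $|t|\le e^{7W}$.
\begin{enumerate}
\item[(a)] If $|t|\le T_0$, then $\zeta_L(s)\ll L^{O(1)}(1+|s-1|^{-1})$.
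\item[(b)] If $t\ge T_0$, then $\log\zeta_L(s)=F_{v_1}(s)+O(\log L)$.
\item[(c)] If $v\asymp V$, $e^{\eta v}\ll V^\alpha$, and $T_0\le t\le e^{\omega(v)+O(\Delta)}$, where $\log L\le\Delta\ll V^{\alpha/4}$, then $\log\zeta_L(s)=F_v(s)+O(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_0\le v\ll V$. The convex function $\eta r-\omega(r)$ is smaller at $r=2L$ than at $r=v$, because $|\eta|L+\omega(v)\ll V^\alpha=o(L^\alpha)$. Integration by parts therefore gives
\begin{equation}\label{tail}
\int_{e^v}^{e^{2L}}y^{-s}\,d(\Pi-\Pi_0)(y)\ll(1+|t|)L^2e^{\eta v-\omega(v)}.
\end{equation}
The integral over $[1,e^{v_0}]$ is trivially $O(\log L)$, since $\eta_0v_0=o(1)$. Taking $v=v_0$ proves (a).

If $t\ge T_0$, then $\log Z(s)\ll\log L$. On $(e^{v_0},e^v]$ the higher prime powers contribute $O(1)$, and so does $\Pi_0$, by \eqref{sumint}. Thus $\log\zeta_L=F_v+O(\log L)$ whenever the right side of \eqref{tail} is bounded. This proves (b).

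For (c), apply the same conclusion to $v'$, where $\omega(v')=\omega(v)+C\Delta$ and $C$ is large. Then $v'-v\ll V^{1-\alpha}\Delta$ and $e^{\eta v'}\ll V^\alpha$, so $F_{v'}-F_v\ll V^{\alpha-1}(v'-v)+1\ll\Delta$ by \eqref{sumint}.
\end{proof}

\section{Analysis of the Perron integral}\label{sec:contour}

\subsection{The significant frequencies}
Let $S(t)=\max_{v\le v_1}|F_v(1+it)|$. By partial summation,
\begin{equation}\label{FS}
|F_v(s)|\le2e^{\eta v}S(t)\qquad(\eta\ge0,\ v\le v_1),
\end{equation}
while $F_v(s)\ll\log L$ for $\eta\le0$.

\begin{lemma}\label{lem:large}
If $L^{-A}\le\delta\le1$, there are $O(\delta^{-2}\log^2L)$ integers $n\in[0,e^{7W}]$ such that $S(t)\ge\delta$ for some $t\in[n,n+1]$.
\end{lemma}

\begin{proof}
Take $M\le L^{2A+1}$ such points $t_j$, at mutual distances at least $1$, and $r_j\le v_1$ with $|F_{r_j}(1+it_j)|\ge\delta$. In the space of sequences on $v_0<\log b\le v_1$ with weight $1/b$, put $f_j(b)=b^{it_j}1_{\log b\le r_j}$. We have $\|g\|^2,\|f_j\|^2\ll\log L$, and \eqref{sumint} gives $\langle f_j,f_k\rangle\ll|t_j-t_k|^{-1}+L^{-2A-1}$ for $j\ne k$. Bombieri's inequality \cite[Lemma 1.5]{Topics} yields
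\[
M\delta^2\le\sum_j|\langle g,f_j\rangle|^2\le\|g\|^2\max_j\sum_k|\langle f_j,f_k\rangle|\ll\log^2L.
\]
The resulting bound for $M$ is $o(L^{2A+1})$, so no larger set of such points exists.
\end{proof}

Put $\delta_0=e^{-\eta_0v_1}\ge L^{-O(1)}$. By the lemma there is an integer $T\in[e^{6W},2e^{6W}]$ with $S(T)<\delta_0$. Consider the union of the intervals $[n,n+1]\subset[T_0,T]$ on which $\max S\ge\delta_0$, and call its components \emph{clusters}. Their total length is $L^{O(1)}$. Lemma \ref{lem:trunc} and \eqref{FS} show that, for $0\le t\le T$ and $-1/L\le\eta\le\eta_0$,
\begin{equation}\label{good}
\zeta_L(s)\ll L^{O(1)}(1+|s-1|^{-1})\quad\text{if $\eta\le0$ or $t$ is not interior to a cluster.}
\end{equation}
For a cluster $\MC$ with left endpoint $a$, define
\[
E_\MC(y)=\frac1{\pi i}\int_{1-\eta_0+i\MC}\zeta_L(s)e^{(s-1)y}\frac{ds}s.
\]
Since \eqref{good} applies at both endpoints, for $0\le\eta\le\eta_0$ and $|y-L|\le1$ we have
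\begin{equation}\label{shift}
E_\MC(y)=\frac1{\pi i}\int_{1-\eta+i\MC}\zeta_L(s)e^{(s-1)y}\frac{ds}s+O\bigl(L^{O(1)}a^{-1}e^{-\eta L}\bigr).
\end{equation}

\begin{lemma}\label{lem:explicit}
For $|y-L|\le1$ we have $E(y)=\sum_\MC\Re E_\MC(y)+O(e^{-2W})$.
\end{lemma}

\begin{proof}
Let $h=e^{-3W}$. By monotonicity, $e^{-y}N(e^y)$ lies between the two numbers
\[
\frac{e^{-y}}h\int_0^hN_L(e^{y\pm r})\,dr=\frac1{2\pi i}\int_{\Re s=1+1/L}\zeta_L(s)e^{(s-1)y}\Psi_\pm(s)\,ds,\qquad\Psi_\pm(s)=\frac{e^{\pm hs}-1}{\pm hs^2}.
\]
Here $\Psi_\pm(s)\ll\min(|s|^{-1},h^{-1}|s|^{-2})$ and $\Psi_\pm(s)=1/s+O(h)$. The range $|t|>T$ contributes $O(L^{O(1)}/(hT))$. Move the rest to $\eta=\eta_0$. The pole gives $\rho$ up to a negligible error. By \eqref{good}, the horizontal sides, and the part of the new line outside the clusters and their reflections, contribute $O(L^{O(1)}(T^{-1}+e^{-\eta_0L}))$. Finally, replacing $\Psi_\pm$ by $1/s$ on the clusters costs $O(hL^{O(1)})$, as one sees by moving these segments back to $\eta=0$ and using \eqref{good}. All the errors are negligible, and the main term is the same for both signs.
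\end{proof}

\subsection{The upper bound}
Fix $\kappa>0$, and attach to a cluster $\MC$ the parameters
\begin{equation}\label{param}
v=\max\{\omega^{-1}(\log a),V/K\},\qquad\eta=\xi_\kappa(L/v)/v.
\end{equation}
Then $v\le v_1$, $\eta\le\eta_0$, and $e^{\eta v}\asymp V^\alpha$. Suppose that
\begin{equation}\label{level}
\Re F_v(1-\eta+it)\le\kappa I(\eta v)+O(\log L)\qquad(t\in\MC).
\end{equation}
Since $\eta L-\kappa I(\eta v)=J_\kappa(L/v)$, formula \eqref{shift} and Lemma \ref{lem:trunc}(c) give, for $|y-L|\le1$,
\begin{equation}\label{cluster}
E_\MC(y)\ll L^{O(1)}\bigl(e^{-\omega(v)-J_\kappa(L/v)}+e^{-3W}\bigr)\ll L^{O(1)}e^{-W_\kappa(L)}.
\end{equation}
The term $e^{-3W}$ accounts for the case $v=V/K$.

To verify \eqref{level}, let $\lambda=\cos(\pi/m)$ and
\[
\chi(\theta)=m\cdot1_{\cos\theta>\lambda},\qquad\varphi(\theta)=\lambda+m(\cos\theta-\lambda)_+.
\]
Their Fourier coefficients satisfy $\widehat\chi(0)=1$, $\widehat\chi(1)=\widehat\varphi(0)=\kappa_m$, and, for $n\ne0$, $\widehat\chi(n)\ll|n|^{-1}$ and $\widehat\varphi(n)\ll n^{-2}$. For $0\le g\le m$ we have the identity
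\begin{equation}\label{identity}
g\cos\theta=\varphi(\theta)+\lambda(g-1)-d(g,\theta),\qquad d(g,\theta)=|g-\chi(\theta)|\,|\cos\theta-\lambda|.
\end{equation}

\begin{proposition}\label{prop:upper}
We have $E(L)\ll L^{O(1)}e^{-W_{\kappa_m}(L)}$.
\end{proposition}

\begin{proof}
Take $\kappa=\kappa_m$ in \eqref{param}. Sum \eqref{identity} with $g=g(b)$, $\theta=t\log b$, and weight $b^{\eta-1}$, and discard the non-negative terms $d$. Truncating the Fourier series of $\varphi$ at $|n|\le L$ costs $O(1)$. By \eqref{sumint}, the terms $\lambda(g-1)$ and the non-zero frequencies also contribute $O(1)$. Hence
\[
\Re F_v(s)\le\kappa_m\int_{v_0}^ve^{\eta r}\frac{dr}r+O(1)=\kappa_mI(\eta v)+O(\log L).
\]
Thus \eqref{cluster} holds for all $L^{O(1)}$ clusters, and Lemma \ref{lem:explicit} applies.
\end{proof}

Settings (A) and (B) give Theorem \ref{th:sharp}(i).

\subsection{From one point to almost all points}
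We use Nazarov's form of Tur\'an's lemma \cite{Nazarov}. If $Q(r)=\sum_{j=1}^na_je^{i\mu_jr}$ with real $\mu_j$, and $\mathcal E$ is a subset of positive measure of an interval $\MI$, then
\begin{equation}\label{nazarov}
\sup_\MI|Q|\le(C|\MI|/|\mathcal E|)^{n-1}\sup_{\mathcal E}|Q|,
\end{equation}
with $C$ absolute. Put $\ell=\exp(-V^{\alpha/5})$ and $\MI_L=[L-\ell,L+\ell]$.

\begin{proposition}\label{prop:ae}
If $\sup_{\MI_L}|E|\ge e^{-W_{1/5}(L)}$, then $|E(y)|\ge e^{-o(U)}\sup_{\MI_L}|E|$ for all $y\in\MI_L$ outside a set of measure at most $|\MI_L|/L^2$.
\end{proposition}

\begin{proof}
If $S<\log^{-2}L$ on a cluster, then \eqref{FS} shows that \eqref{level} holds there with $\kappa=1/10$. By \eqref{cluster} and \eqref{gap}, these clusters together contribute at most $e^{-c_2U}\sup_{\MI_L}|E|$. By Lemma \ref{lem:large}, only $O(\log^6L)$ clusters remain.

For each of them, the entire function $e^{-iar}E_\MC(L+r)$ is $O(1)$ in a complex disc $|r|\le L^{-O(1)}$. This follows on moving the path to $\eta=0$, by \eqref{good} and $|\MC|\le L^{O(1)}$. It is therefore a bounded holomorphic function of $q=e^{ir}-1$ in a disc $|q|\le L^{-O(1)}$. For $|r|\le\ell$, its Taylor polynomial in $q$ of degree $n_0=\lceil V^{9\alpha/10}\rceil$ approximates it within $O((\ell L^{O(1)})^{n_0})$, which is negligible.

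Hence $E(L+r)=Q(r)+O(e^{-c_2U}\sup_{\MI_L}|E|)$ for $|r|\le\ell$, where $Q$ is an exponential sum with $n\ll n_0\log^6L$ real frequencies. By \eqref{nazarov}, the set where $|Q|<(CL^2)^{-n}\sup_{[-\ell,\ell]}|Q|$ has relative measure at most $L^{-2}$. As $n\log L=o(U)$, the result follows.
\end{proof}

\section{The contribution of a resonant frequency}\label{sec:saddle}

Let $w$ be large, $w^{9/10}\le w'<w$, and $H=\exp(w^{\alpha/4})$. The resonance condition we need is
\begin{equation}\label{resonance}
\sum_{w^{9/10}<\log b\le w}g(b)b^{-s-i\tau}=\kappa\sum_{w'<\log b\le w}b^{-s}+O(\log w)\qquad(|t|\le H,\ 1\le e^{\eta w}\ll w).
\end{equation}

\begin{proposition}\label{prop:saddle}
Fix $\kappa>0$ and let $L\to\infty$, possibly along a sequence. Suppose that \eqref{resonance} holds with $w\sim v_\kappa(L)$, $(1-w'/w)\log w\to\infty$, and $\log\tau=\omega(w)+O(\Delta)$, where $\log L\le\Delta\ll V^{\alpha/4}$. Then there is $\xi$ with $e^\xi\asymp V^\alpha$ such that, for both signs,
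\begin{align}
\sup_{\MI_L}(\pm E)&\gg\frac{|\zeta_L(1-\xi/w+i\tau)|\,e^{-\xi L/w}}{\tau w\sqrt U}\label{lower1}\\
&\ge\exp\bigl(-\omega(w)-J_\kappa(L/w)-\kappa I(\xi w'/w)-O(\Delta)\bigr).\label{lower2}
\end{align}
\end{proposition}

\begin{proof}
Put $u=L/w$, $z=(1+i\tau-s)w$, and
\[
G(z)=\kappa\int_{w'/w}^1e^{zr}\frac{dr}r.
\]
Let $\xi$ be the real root of $G'(\xi)=u$. Then $\xi\ge\xi_\kappa(u)$, so $\xi(1-w'/w)\to\infty$ and $\kappa e^\xi/\xi\sim u\sim G''(\xi)$. By Lemma \ref{lem:trunc}(c), \eqref{resonance}, and \eqref{sumint},
\[
\log\zeta_L(s)=G(z)+f(z),\qquad f(z)\ll\Delta\qquad(0\le\Re z\le\xi+1,\ |\Im z|\le Hw),
\]
with $f$ holomorphic. Since $G(\xi)\ge\kappa I(\xi)-\kappa I(\xi w'/w)$ and $u\xi-\kappa I(\xi)\le J_\kappa(u)$, we get \eqref{lower2}. In particular the right side $M$ of \eqref{lower1} is at least $e^{-(1+o(1))W}$.

Let $\gamma$ be the centered Gaussian density with standard deviation $L/H$. For $\theta\in\{0,\tau\}$, Mellin inversion gives
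\[
\int_{\mathbb R}\frac{N_L(e^{L+r})}{e^{L+r}}e^{-i\theta r}\gamma(r)\,dr=\frac1{2\pi i}\int_{\Re s=1+1/L}\zeta_L(s)\exp\Bigl((s-1)L+\frac{L^2(s-1-i\theta)^2}{2H^2}\Bigr)\frac{ds}s.
\]
On the left the range $|r|>\ell$ is negligible, since $\ell H\ge L^2$ and $e^{-y}N_L(e^y)\le\zeta_L(1+1/L)e^{y/L}$. On the right the range $|t-\theta|>H$ is negligible. If $\theta=0$, move the remaining segment to $\eta=\eta_0$ and apply Lemma \ref{lem:trunc}(a), noting that $H\le T_0$. This gives
\begin{equation}\label{meanzero}
\int_{-\ell}^\ell E(L+r)\gamma(r)\,dr\ll e^{-2W}.
\end{equation}

If $\theta=\tau$, move the segment to $z=\xi+iy$, $|y|\le Hw$. On the horizontal sides $\zeta_L\ll e^{O(U)}$ and the Gaussian factor is $O(e^{-L^2/2})$, so they are negligible. On the new segment,
\[
G(\xi)-\Re G(\xi+iy)\gg e^\xi\int_{1-1/\xi}^1(1-\cos yr)\,dr\gg
\begin{cases}uy^2,&|y|\le1,\\ u/\xi^2,&|y|\ge1.\end{cases}
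\]
Cauchy's estimate gives $f(\xi+iy)-f(\xi)\ll\Delta\min(|y|,1)$. Also $\Delta+\log(Hw)\ll u^{1/3}$. Consequently the range $|y|\ge u^{-2/5}$ contributes $o(M)$. For $|y|\le u^{-2/5}$ we use $|G'''(z)|\le u$ to get
\[
-uz+G(z)+f(z)=-u\xi+G(\xi)+f(\xi)-\tfrac12G''(\xi)y^2+o(1),
\]
while the other factors of the integrand equal $(1+o(1))/(i\tau)$. The integral therefore has modulus $\asymp M$. As $\int_{-\ell}^\ell e^{-i\tau r}\gamma(r)\,dr$ is negligible, we conclude that $\int_{-\ell}^\ell|E(L+r)|\gamma(r)\,dr\gg M$. By \eqref{meanzero}, the same holds for the positive and negative parts of $E$ separately. This proves \eqref{lower1}.
\end{proof}

\section{Construction of the examples}\label{sec:examples}

We define $g$ successively on ranges $w'<\log b\le w$, where $w$ is large and $w'\ge w^{9/10}$. At each step $g$ is already known for $\log b\le w'$, and $\tau$ is chosen uniformly at random in an interval $[P,2P]$ with $P\ge H^3$.

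Majorizing this interval by a Fej\'er kernel gives, for real $\mu_b$,
\begin{equation}\label{meanvalue}
\EE\Bigl|\sum_ba_be^{i\tau\mu_b}\Bigr|^2\ll\Bigl(\sum_b|a_b|\Bigr)\sup_y\sum_{|\mu_b-y|\le1/P}|a_b|.
\end{equation}
Call a random Dirichlet polynomial \emph{small} if its mean square is $O(w^{O(1)}H^{-3})$, uniformly for $|\eta|\le3(\log w)/w$. Integrate this bound over $|t|\le H+1$ and use the sub-mean value inequality on discs of radius $1/w$. We see that, with probability $1-o(1)$, a small polynomial is bounded by $1$ throughout $|t|\le H$, $|\eta|\le2(\log w)/w$. It can then be ignored in \eqref{resonance}.

The terms of $\MB$ are integers occurring at most twice. Hence \eqref{meanvalue} shows that
\begin{equation}\label{small}
\sum_{w^{9/10}<\log b\le w}a_bb^{-s+in\tau}\quad\text{is small,}
\end{equation}
uniformly for integers $n\ne0$ and bounded $a_b$ independent of $\tau$. In particular, this disposes of the terms with $\log b\le w'$ in \eqref{resonance}.

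\subsection{Rearranging the multiplicities}
We start from multiplicities $g_*$. In settings (A) and (C), take $g_*=1$. In setting (B) we assume $\alpha<1$ or $c\le5/12$, and use Heath-Brown's theorem \cite{HB} that
\[
\pi_\PP(z)-\pi_\PP(z-y)=\frac y{\log z}\Bigl(1+O\Bigl(\Bigl(\frac{\log_2z}{\log z}\Bigr)^4\Bigr)\Bigr)\qquad\Bigl(z^{7/12}\le y\le\frac z{\log^4z}\Bigr).
\]
Let $z_0$ be large and $z_{j+1}=z_j+2z_j^{7/12}$. By deleting or doubling $O(z_j^{7/12}/\log^2z_j)$ primes in $(z_j,z_{j+1}]$, we make their number equal to $\lfloor\Li(z_{j+1})\rfloor-\lfloor\Li(z_j)\rfloor$. This gives $g_*(p)\in\{0,1,2\}$ with $\sum_{p\le z}g_*(p)=\Li(z)+O(z^{7/12})$, and $g_*(p)\ne1$ for only $O(z/\log^2z)$ primes $p\le z$.

In all three settings, summing over prime powers shows that a bounded $g$ satisfies \eqref{PNT} as soon as
\begin{equation}\label{discrepancy}
\sum_{b\le z}(g(b)-g_*(b))\ll R(z).
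\end{equation}

\begin{lemma}\label{lem:groups}
Let $(\alpha,c)\ne(1,1)$. One can define $g(b)\in\{0,\dots,m\}$ for $w'<\log b\le w$ so that \eqref{resonance} holds with $\kappa=\kappa_m$ and $\log\tau=\omega(w)+O(\log w)$. Moreover, $g-g_*$ has sum zero over this range, and its partial sums up to $z$ are $O(R(z))$.
\end{lemma}

\begin{proof}
Take $P=w^6e^{\omega(w)}$. Cut the range into intervals $(z,2z]$, the last one possibly incomplete. In each, divide the terms with $g_*(b)=1$ into groups of $n=m\lceil R(z)\rceil$ consecutive ones, with fewer than $n$ left over. In each group $\Gamma$, put $g(b)=m$ for the $n/m$ terms with largest $\cos(\tau\log b)$, and $g(b)=0$ for the others. Outside the groups put $g=g_*$. The assertions about $g-g_*$ are then clear.

The difference $g(b)-\chi(\tau\log b)$ does not change sign on $\Gamma$. Therefore, by the Erd\H os--Tur\'an inequality \cite[Chapter 1]{Ten},
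\[
\sum_{b\in\Gamma}|g(b)-\chi(\tau\log b)|=\Bigl|\sum_{b\in\Gamma}(\chi(\tau\log b)-1)\Bigr|\ll\frac n{w^2}+\sum_{j\le w^2}\frac1j\Bigl|\sum_{b\in\Gamma}b^{ij\tau}\Bigr|.
\]
By \eqref{meanvalue}, each inner sum has mean square $\ll n(1+z/P)\ll n^2w^{-6}$. Here we used that $R(z)$ exceeds a fixed positive power of $z$. So the left side has expectation $O(n/w^2)$. If $\chi_1$ is the Fourier partial sum of $\chi$ of degree $\lceil w^4\rceil$, then also $\EE|\chi-\chi_1|(\tau\log b)\ll w^{-2}$, by Parseval's identity. With probability $1-o(1)$ we thus have
\[
\sum_{b\text{ in a group}}\frac{|g(b)-\chi(\tau\log b)|}b+\sum_{w'<\log b\le w}\frac{|\chi-\chi_1|(\tau\log b)}b\le\frac1w.
\]

In the range of \eqref{resonance}, convexity gives $b^\eta\le1+e^{\eta w}(\log b)/w\ll\log b\le w$. Each interval $(z,2z]$ contains $O(z/\log^2z)$ terms outside the groups, so $\sum(\log b)/b\ll\log w$ over these terms. We may therefore replace $g(b)$ by $\chi_1(\tau\log b)$ for $w'<\log b\le w$ at a cost $O(\log w)$. Finally,
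\[
\chi_1(\tau\log b)b^{-i\tau}=\kappa_m+\sum_{|j|\le\lceil w^4\rceil,\ j\ne1}\widehat\chi(j)b^{i(j-1)\tau},
\]
and the last sum gives a small polynomial by \eqref{small}. Hence a suitable $\tau$ exists.
\end{proof}

\subsection{The case $\alpha=c=1$}
Split $\MB$ into pairs $\{b,\bar b\}$ with $b\ne\bar b$. In setting (A) use the pairs of Theorem \ref{th:pairs}, and in setting (C) use $\{b_{4j+1},b_{4j+3}\}$ and $\{b_{4j+2},b_{4j+4}\}$. We require $\{g(b),g(\bar b)\}=\{0,2\}$, which ensures \eqref{discrepancy}. On the $O(1)$ pairs that straddle an endpoint of a range, we fix $g$ arbitrarily in advance.

\begin{lemma}\label{lem:pairs}
One can define $g$ on the pairs inside $w'<\log b\le w$ so that \eqref{resonance} holds with $\kappa=1/4$ and $\log\tau=w+O(w^{1/4})$.
\end{lemma}

\begin{proof}
Take $P=H^6e^w$. Given $\tau$, choose independently in each pair, doubling $b$ with probability
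\[
\tfrac12+\tfrac14\cos(\tau\log b)-\tfrac14\cos(\tau\log\bar b).
\]
The conditional variance of $\sum g(b)b^{-s-i\tau}$ is $O(w^6e^{-w'})$ for $|\eta|\le3(\log w)/w$. Up to a small polynomial, we may thus replace $g(b)b^{-i\tau}$ by its conditional expectation
\[
\tfrac14+b^{-i\tau}+\tfrac14b^{-2i\tau}-\tfrac14(\bar b/b)^{i\tau}-\tfrac14(b\bar b)^{-i\tau}.
\]
The second and third terms are covered by \eqref{small}. For the last two, apply \eqref{meanvalue} with $\mu_b=\log(\bar b/b)$ and $\mu_b=-\log(b\bar b)$. It suffices to show that $\sum_{|\mu_b-y|\le1/P}1/b\ll wH^{-3}$.

The intervals joining partners have bounded overlap. Hence $(z,2z]$ contains $O(1+z/H^3)$ terms with $|\bar b-b|>H^3$, and all such terms contribute $O(wH^{-3})$. If $\bar b-b=j\ne0$ is fixed, then $\mu_b$ is a monotone function of $\log b$ whose derivative has modulus at least $e^{-w}$. So $\log b$ is confined to an interval of length $2H^{-6}$, which contributes $O(H^{-6})$. Summing over $|j|\le H^3$ finishes the proof.
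\end{proof}

\subsection{Proof of Theorems \ref{th:ae}, \ref{th:sharp}, and \ref{th:pairs}}
We apply the preceding lemmas with $w'=w_{k-1}$ and $w=w_k$ for all large $k$. On the initial terms we take $g=g_*$, or make arbitrary choices in the pairs. Then \eqref{discrepancy}, and hence \eqref{PNT}, holds.

For Theorem \ref{th:sharp}(ii), use Lemma \ref{lem:groups} with $w_k=w_{k-1}^{10/9}$, and choose $L$ with $v_{\kappa_m}(L)=w_k$. In Proposition \ref{prop:saddle} we have $\Delta=\log L$ and $\xi w'/w=o(1)$. Thus $\sup_{\MI_L}(\pm E)\ge L^{-O(1)}e^{-W_{\kappa_m}(L)}$, as required.

For the other assertions take $w_k=\exp(k^{3/5})$, so that
\[
1-w_{k-1}/w_k\asymp(\log w_k)^{-2/3}.
\]
Use Lemma \ref{lem:groups} with $\kappa=\kappa_m$ if $(\alpha,c)\ne(1,1)$, and Lemma \ref{lem:pairs} with $\kappa=1/4$ otherwise. Given any large $L$, let $w$ be the $w_k$ closest to $v_\kappa(L)$. By \eqref{quadratic},
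\[
\omega(w)+J_\kappa(L/w)=W_\kappa(L)+O\bigl(V^\alpha(\log L)^{-4/3}\bigr)=W_\kappa(L)+o(U).
\]
Also $I(\xi w'/w)=o(U)$, because $\xi(1-w'/w)\to\infty$. Proposition \ref{prop:saddle} now yields
\begin{equation}\label{everyL}
\sup_{\MI_L}(\pm E)\ge e^{-W_\kappa(L)-o(U)}\qquad\text{for all large }L.
\end{equation}
Since $\kappa>1/5$, Proposition \ref{prop:ae} applies to every $\MI_L$. Cover a half-line by such intervals with bounded overlap. As $\int^\infty L^{-2}dL$ converges, we get $|E(L)|\ge e^{-W_\kappa(L)-o(U)}$ outside a set of finite measure. By \eqref{expansion}, this says that $|N(x)-\rho x|\ge\Phi_{C(\kappa)+o(1)}(x)$ for almost all $x$. Proposition \ref{prop:upper} gives the upper bound $\Phi_{C(\kappa_m)+o(1)}(x)$ for all large $x$.

Settings (A) and (B) yield Theorem \ref{th:sharp}(iii), and setting (A) with $\alpha=c=1$ yields Theorem \ref{th:pairs}. Settings (B) and (C) with $m=2$ yield Theorem \ref{th:ae}. Its assertion on short intervals follows from \eqref{everyL}, since $2\ell\le\exp(-L^{\alpha/10})$.\qed

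\section{The exact order}\label{sec:exact}

We now assume the hypotheses of Theorem \ref{th:exact} and write $\kappa=\kappa_m$. Fix $\vartheta\in(\Theta,1)$, with $\vartheta<1-c$ if $\alpha=1$. Perron's formula for $\zeta'/\zeta$ gives the standard estimate
\begin{equation}\label{strip}
\sum_{p\le z}p^{-it}=\int_2^z\frac{y^{-it}}{\log y}\,dy+O\bigl(z^\vartheta\log^2(|t|+2)\bigr)\qquad(z\ge2,\ t\in\mathbb R).
\end{equation}
Thus both forms of \eqref{PNT} are equivalent to $\sum_{p\le z}(g(p)-1)\ll R(z)$, and we work in setting (B). Note that
\[
e^{-L}\mathcal M(e^L)=e^{-W}V^\kappa U^{-1/2}(\log L)^{1-\kappa}.
\]

Let $Y=L^B$, with $B$ a large constant. Suppose that $v\asymp V$ and $1\le e^{\eta v}\ll V$. By \eqref{strip}, the first formula in \eqref{sumint} now holds for all $v'\in[\log Y,v]$, with error $O(L^{-5})$. The second sum there is $O(1)$ for every $v'$, since $p^\eta\ll\log p$ and $\int^\infty re^{-\omega(r)}dr<\infty$.

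If moreover $e^{\eta v}\ll V^\alpha$ and $T_0\le t\ll e^{\omega(v)}/v$, then
\begin{equation}\label{precise}
\log\zeta_L(s)=\sum_{p\le e^v}g(p)p^{-s}+O(1).
\end{equation}
Indeed, $\eta r-\omega(r)$ decreases at a rate $\gg V^{\alpha-1}$ on $[v,2v]$, and on $[2v,2L]$ it is largest at $2v$, as in Lemma \ref{lem:trunc}. So the left side of \eqref{tail} is $\ll tV^{1-\alpha}e^{\eta v-\omega(v)}\ll1$. The terms $\log Z(s)$ and $\int_1^{e^v}y^{-s}d\Li(y)$, and the higher prime powers, are also $O(1)$. We abbreviate
\[
\Lambda(\xi)=\kappa I(\xi)+\kappa\log V+(1-\kappa)\log_2L.
\]

\subsection{The upper bound}
We first show that $g$ can be nearly extremal in \eqref{identity} for essentially only one frequency. Let
\[
\MS=\Bigl(v_\kappa-\frac{2v_\kappa}{\log L},\,v_\kappa-\frac{v_\kappa}{\log L}\Bigr],\qquad D(t)=V^\alpha\sum_{\log p\in\MS}\frac{d(g(p),t\log p)}p.
\]

\begin{lemma}\label{lem:repulsion}
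For $T_0\le t\le t'\le T$,
\[
D(t)+D(t')\ge c_3U\min\{V^2(t'-t)^2,\log^{-2}L\}-O(1).
\]
\end{lemma}

\begin{proof}
For $0\le g\le m$ we have
\[
d(g,\theta)+d(g,\theta')\ge\psi(\theta,\theta'):=\min\{(\cos\theta-\lambda)_+,(\lambda-\cos\theta')_+\}.
\]
The function $\psi$ is Lipschitz. It is therefore within $1/L$ of a trigonometric polynomial of degree $L^{O(1)}$ with bounded coefficients. By \eqref{sumint},
\[
D(t)+D(t')\ge V^\alpha\int_\MS\psi(tr,t'r)\frac{dr}r-O(1).
\]
Since $V^\alpha\int_\MS dr/r\asymp U$, it remains to bound the mean of $\psi(tr,t'r)$ over $\MS$ from below.

We have $\int_0^{2\pi}\psi(\theta,\theta+\beta)\,d\theta\gg1-\cos\beta$, since the integral is continuous, positive for $\beta\notin2\pi\mathbb Z$, and $\gg\beta^2$ near $0$. Splitting $\MS$ into periods of $\cos tr$, we find that the mean is at least
\[
\frac{c_4}{|\MS|}\int_\MS\bigl(1-\cos((t'-t)r)\bigr)\,dr-O\Bigl(\frac{t'-t}t+\frac1L\Bigr).
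\]
The first term is always $\gg\min\{V^2(t'-t)^2,\log^{-2}L\}$, and it is $\gg1$ if $t'-t\ge1$. This proves the lemma for $t'\le(1+\eps)t$, where $\eps>0$ is a small constant.

Let $t'>(1+\eps)t$. On each interval where $tr$ is within $(1-\eps/3)\pi/m$ of $2\pi\mathbb Z$, we have $\cos tr-\lambda\gg1$. Meanwhile $t'r$ traverses an interval of length at least $(1+\eps/2)2\pi/m$, on which $(\lambda-\cos)_+$ has mean $\gg1$. So the mean of $\psi(tr,t'r)$ is $\gg1$ in this case.
\end{proof}

By \eqref{identity}, $D$ is continuous. Let $t_*$ minimize it on $[T_0,T]$. Since $2D(t)\ge D(t)+D(t_*)$ and the clusters have total length $L^{O(1)}$, the lemma gives, for any fixed $\delta>0$,
\begin{equation}\label{width}
\sum_\MC\int_\MC e^{-\delta D(t)}\,dt\ll\frac1{V\sqrt U}.
\end{equation}

By \eqref{cluster} and \eqref{quadratic}, the clusters whose parameter \eqref{param} satisfies $|\log(v/v_\kappa)|\ge\log^{-2}L$ contribute $O(L^{-A}e^{-W})$ to $E(L)$. For each remaining cluster, redefine $v\asymp V$ by $e^{\omega(v)}/v=a$, and put $\eta=\xi_\kappa(L/v)/v$. Then $v=v_\kappa(1+O(\log^{-2}L))$. So for $\log p\in\MS$ we have $p\le e^v$ and $p^\eta\gg V^\alpha$.

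In \eqref{precise}, the primes $p\le Y$ contribute at most $\log_2L+O(1)$ in modulus. For the others we argue as in Proposition \ref{prop:upper}, but keep the terms $d$ with $\log p\in\MS$. For $t\in\MC$ this gives
\begin{align*}
\log|\zeta_L(1-\eta+it)|&\le\log_2L+\kappa\int_{\log Y}^ve^{\eta r}\frac{dr}r-c_5D(t)+O(1)\\
&=\Lambda(\eta v)-c_5D(t)+O(1).
\end{align*}
At $y=L$, the integrand in \eqref{shift} is therefore
\[
\ll ve^{-\omega(v)-J_\kappa(L/v)}V^\kappa(\log L)^{1-\kappa}e^{-c_5D(t)}\ll e^{-W}V^{1+\kappa}(\log L)^{1-\kappa}e^{-c_5D(t)}.
\]
The error term in \eqref{shift} is $O(e^{-W-c_6U})$. Lemma \ref{lem:explicit} and \eqref{width} now give $E(L)\ll e^{-L}\mathcal M(e^L)$.

\subsection{The example}
Let $q$ be large. Dirichlet's approximation theorem provides $\tau$ with $e^q\le\tau\le e^q\lceil\log q\rceil^{\pi_\PP(q)}$ such that $\tau\log p$ is within $2\pi/\log q$ of $2\pi\mathbb Z$ for all $p\le q$. Define the large numbers $w$ and $L$ by $e^{\omega(w)}/w=\tau$ and $v_\kappa(L)=w$. Then $q\sim\log\tau\asymp V^\alpha$. Put
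\[
g(p)=\chi(\tau\log p)\qquad(Y<p\le e^w).
\]
We do this along a sequence of values of $q$, each exceeding the preceding $e^w$, and put $g(p)=1$ for all other primes.

For each $n\ge1$ there are trigonometric polynomials $\chi^-\le\chi\le\chi^+$ of degree at most $n$ with $\int_0^{2\pi}(\chi^+-\chi^-)\ll1/n$; see \cite[Chapter 1]{Ten}. Their coefficients differ from those of $\chi$ by $O(1/n)$. Taking $n=\lfloor z\rfloor$ and using \eqref{strip}, we get for $Y\le z\le e^w$
\[
\sum_{p\le z}(\chi(\tau\log p)-1)\ll\frac z{\tau\log z}+z^\vartheta\log^3(z\tau)\ll R(z).
\]
The last step uses $e^{\omega(\log z)}/\log z\le\tau$ and $\log(z\tau)\ll z^{1/B}$, with $B$ large. As the ranges grow rapidly, the system satisfies \eqref{PNT}.

Next take $n=\lceil L^2\rceil$, and let $s$ be as in \eqref{resonance}. The extended form of \eqref{sumint} shows that $\sum_{Y<p\le e^w}(\chi^+-\chi^-)(\tau\log p)p^{\eta-1}\ll1$. Replacing $\chi$ by $\chi^+$ and expanding, we obtain
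\[
\sum_{v'<\log p\le w}g(p)p^{-s-i\tau}=\kappa\int_{v'}^we^{(1-s)r}\frac{dr}r+O(1)\qquad(\log Y\le v'\le w).
\]
Thus \eqref{resonance} holds with $w'=w^{9/10}$, and Proposition \ref{prop:saddle} applies with $\Delta=\log L$.

It remains to evaluate the real part of \eqref{precise} at $1-\xi/w+i\tau$, with $v=w$. By the choice of $\tau$, the primes $p\le q$ contribute $\sum_{p\le q}g(p)/p+O(1)=\log_2L+O(1)$. Those in $(q,Y]$ contribute $O(1)$, and the others are given by the last display. Hence
\[
\log|\zeta_L(1-\xi/w+i\tau)|=\Lambda(\xi)+O(1).
\]
Since $\tau w=e^{\omega(w)}$ and $\omega(w)+\xi L/w-\kappa I(\xi)\le W$, the bound \eqref{lower1} yields
\[
\sup_{\MI_L}(\pm E)\gg e^{-W}V^\kappa U^{-1/2}(\log L)^{1-\kappa}.
\]
This completes the proof of Theorem \ref{th:exact}.\qed

\end{document}
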